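\documentclass{elsart}
\usepackage{amsmath,amssymb}

\providecommand{\e}{\mathrm{e}}
\def\reff#1{(\ref{#1})}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\X{{\bf X}}
\def\Y{{\bf Y}}
\def\G{{\bf G}}
\def\B{{\bf B}}
\def\DD{{\mathcal D}}
\def\be{{\beta}}
\def\la{{\lambda}}
\def\ga{{\gamma}}
\def\ka{{\kappa}}
\def\th{{\theta}}
\def\om{{\omega}}
\def\si{{\sigma}}
\def\vep{{\varepsilon}}
\def\La{{\Lambda}}
\def\dist{{\rm dist}}

\begin{document}

\begin{frontmatter}
\title{Sharp Poisson approximation for large contours\\ in the Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the contours of length at least $N$ that meet a finite set
$V\subset\Z^d$, $d\ge2$, in the ``$+$'' state of the Ising model at an
arbitrary inverse temperature $\be$. Let $\la$ be their mean number and
$\e^{-\ka N+o(N)}$ their density. We prove that the total variation
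distance from these contours to a Poisson process equals
$\e^{o(N)}\min\{1,\la\e^{-\ka N}\}$, uniformly in $V$. For $\ka>0$ we also
find an asymptotic equivalent of the distance. The exponent $\ka$ is
strictly larger than the one obtained by Ferrari and Picco at low
temperature. In two dimensions it is positive if and only if $\be>\be_c$.
In every dimension we characterize the temperatures at which it is
positive, and for $d\ge5$ we show that they do not fill the ordered phase.
The proof combines a second order Chen--Stein expansion, the random-cluster
representation and a surgery that merges neighboring contours.
\end{abstract}
\end{frontmatter}

\section{Introduction}

At low temperature the ``$+$'' phase of the Ising model consists of
droplets of minus spins in a background of plus spins. The boundaries of
the droplets are the Peierls contours. Long contours are rare, so in a
region big enough to contain some of them one expects to see a Poisson
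process. Ferrari and Picco \cite{fp} proved this when the Peierls sum is
smaller than one, with an error exponentially small in the length $N$ of
the contours. It is natural to ask how large the error really is, and up to
which temperature it remains exponentially small.

We show that one number answers both questions, namely the rate $\ka$ at
which the density of long contours decays. When the mean number of observed
contours is fixed, the error is $\e^{-\ka N+o(N)}$, in every dimension and
at every temperature. In the plane this gives an exponential approximation
in the whole phase coexistence region. In dimension five and higher the
same statement is false, because contours percolate slightly below the
critical temperature.

Section 2 contains the definitions, the results and their relation to
earlier work. In Section 3 we use the random-cluster construction to
estimate the interaction between contours. The two theorems are proved in
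Sections 4 and 5.

\section{Definitions and the main results}

Spins sit on the sites of $\Z^d$, $d\ge2$, and we identify a plaquette with
the edge that crosses it. Thus two edges are \emph{adjacent} if they are
sides of a common unit square, and a set of edges is \emph{closed} if it
contains an even number of sides of each unit square. Components of a set
of edges always refer to this adjacency; those of a closed set are closed.
A \emph{contour} is a finite, nonempty, connected closed set. A finite
closed set $F$ is the edge boundary $\partial I$ of a unique finite set of
sites $I=I(F)$, its \emph{interior}.

For a set of edges $F$, let $v(F)$ be the set of its endpoints and $\bar F$
the union of $F$ and the edges adjacent to it. We say that $F$ \emph{meets}
$V$ if $v(F)\cap V\ne\emptyset$, and that $F$ and $F'$ are
\emph{compatible} if $\bar F\cap F'=\emptyset$. We write $\dist$ for the
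$\ell^1$ distance, sets of edges being represented by their endpoints, and
$\La_L=[-L,L]^d\cap\Z^d$. If $\ga$ is a contour, $v(\ga)$ is connected in
$\Z^d$ and has at most $2|\ga|$ sites.

For $\si\in\{-1,1\}^{\Z^d}$ let $\om=\om(\si)$ be the closed set of edges
whose endpoints have different spins. Let $\mu$ be the ``$+$'' Gibbs state
with formal weight $\e^{-\be|\om|}$, $\be>0$, and let $\be_c$ be the
critical point. As in \cite{fp}, $\be$ is twice the usual inverse
temperature. For a contour $\ga$ put $\eta(\ga)=1$ if $\ga$ is a component
of $\om$, and $\eta(\ga)=0$ otherwise. Let $p_\ga=\mu(\eta(\ga)=1)$. Let
$p_{\ga\th}=\mu(\eta(\ga)=\eta(\th)=1)$ for $\ga\ne\th$, set
$p_{\ga\ga}=0$, and define
\[
 c_{\ga\th}=p_{\ga\th}-p_\ga p_\th .
\]

Given $N\ge1$ and a finite nonempty $V\subset\Z^d$, let $\G$ be the set of
contours of length at least $N$ that meet $V$, and
$\la=\sum_{\ga\in\G}p_\ga$. We compare $\X=(\eta(\ga):\ga\in\G)$ with the
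family $\Y=(Y(\ga):\ga\in\G)$ of independent Poisson variables of means
$p_\ga$, through the total variation distance
\[
 \DD=\DD(N,V)=\sup_A|\P(\X\in A)-\P(\Y\in A)| .
\]

The \emph{root} of a contour is the first site of its interior in the
lexicographic order. Let $q_n$ be the sum of $p_\ga$ over the contours of
length $n$ rooted at $0$. Then $\rho_N=\sum_{n\ge N}q_n$ is the density of
contours of length at least $N$. All contours rooted at $x$ contain the
edge $\{x-e_1,x\}$, so $\rho_N\le1$. By Lemma \ref{rate} below, the limit
\begin{equation}\label{kappa}
 \ka=\ka(\be)=\lim_{N\to\infty}-\frac1N\log\rho_N\in[0,\infty)
\end{equation}
exists. The letters $C,c$ denote positive constants that depend only on $d$
and $\be$ and may change from line to line.

\begin{thm}\label{main}
Let $d\ge2$ and $\be>0$.

{\rm(a)} For all $N$ and $V$,
\begin{equation}\label{two}
 1-\exp\bigl(-\tfrac14|V|\rho_N^2\bigr)\;\le\;\DD\;\le\;
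 CN^C\,|V|\,\e^{-2\ka N}.
\end{equation}
As $N\to\infty$, uniformly in $V$,
\begin{equation}\label{sharp}
 \DD=\e^{o(N)}\min\bigl\{1,\;\la\,\e^{-\ka N}\bigr\}.
\end{equation}

{\rm(b)} Let $0\le\ka'<\ka$. As $N\to\infty$, uniformly over the sets $V$
with $\la\le\e^{\ka'N}$, we have $\DD=(1+o(1))\Psi$, where
\begin{equation}\label{psi}
 \Psi=\frac14\sum_{\ga,\th\in\G}|c_{\ga\th}|
 +\frac12\,\E\Bigl|\sum_{\ga,\th\in\G}c_{\ga\th}
 \Bigl(\frac{Y(\ga)}{p_\ga}-\frac12\Bigr)\Bigr| .
\end{equation}
\end{thm}

Note that $\frac14\sum|c_{\ga\th}|\le\Psi\le\sum|c_{\ga\th}|$. By
\reff{sharp}, a bound $\DD\le C\la\e^{-cN}$ holds if and only if $\ka>0$.
The second theorem describes when this happens. Let $\pi_L$ be the
probability of a \emph{crossing}, that is, of a component of $\om$, finite
or not, that meets both $\La_L$ and the complement of $\La_{2L-1}$. This
event depends only on the spins in $\La_{2L}$. Let $\be_P$ be the infimum
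of the $\be$ for which the Peierls sum $\sum\e^{-\be|\ga|}$, over the
contours containing a fixed edge, is finite.

\begin{thm}\label{range}
{\rm(a)} $\ka(\be)>0$ if and only if $\be>\be_c$ and
$\liminf_{L\to\infty}\pi_L=0$.

{\rm(b)} If $d=2$, then $\ka(\be)>0$ if and only if $\be>\be_c$.

{\rm(c)} In every dimension,
$\ka(\be)\ge\be-\be_P+\frac1{2d}\log(1+\e^{-2d\be})$.

{\rm(d)} If $d\ge5$, then $\ka$ vanishes on $(0,\be_c+\delta)$ for some
$\delta=\delta(d)>0$.
\end{thm}

The theorem of Ferrari and Picco \cite{fp} assumes $\be>\be^*$, where
$\be^*\ge\be_P$ is the point at which the Peierls sum equals one. It states
that $\DD\le M(\be,\be')N^{d+1}\la\e^{-(\be-\be')N}$ for
$\be'\in(\be^*,\be)$. By Theorem \ref{range}(c), $\ka>\be-\be^*$ throughout
that range, and $\ka$ stays positive somewhat beyond the divergence of the
Peierls sum. When $\ka>0$ and $\la$ is fixed, Theorem \ref{main} gives
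$\DD=|V|^{-1+o(1)}$. It also locates the length at which the approximation
breaks down: if $\ka>0$, $|V|\to\infty$ and $N/\log|V|\to s$, then
$\DD\to0$ for $s>1/(2\ka)$ and $\DD\to1$ for $s<1/(2\ka)$.

Some questions are not settled here. We do not show that the factor
$\e^{o(N)}$ in \reff{sharp} is polynomial when $\ka>0$. When $\ka=0$ we
exclude exponential convergence, but not a slower one. For $d=3,4$ we do
not decide whether $\ka$ vanishes at some $\be>\be_c$.

We use the Chen--Stein method in the form given by Barbour and Brown
\cite{bb} and carry it to second order, as Barbour \cite{bar} did for
independent summands. The main difficulty is that compatible contours
attract each other. We must show that $k$ long contours lying close
together still cost $\e^{-k\ka N}$, up to a polynomial factor. We factorize
their probability if they are farther apart than a multiple of $\log N$,
and merge them otherwise. This alternative comes from Couronn\'e
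\cite{cou}, who obtained a Poisson approximation, with an upper bound on
the error, for large finite clusters of the supercritical random-cluster
model. Clusters can be merged by opening a path. Contours must remain
closed, and flipping a spin may break them apart; Lemma \ref{join} deals
with this.

Other Poisson limits for the Ising model concern contours of fixed length
as $\be\to\infty$ \cite{ffg} and fixed patterns under diverging potentials
\cite{coup}. Van der Hofstad and Redig \cite{hr} studied the largest
cluster in percolation and in strongly mixing fields. Theorem
\ref{range}(d) is related to the percolation of minority spins along
nearest neighbor paths. This was proved for large $d$ by Aizenman, Bricmont
and Lebowitz \cite{abl}, and for $d\ge8$ by Jiang and Lang \cite{jl}. Like
the latter we use stochastic domination and a second moment estimate; for
contours, diagonal steps are available.

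\section{Random-cluster construction}

Let $\xi$ be a bond configuration whose law $\phi$ is the wired
random-cluster measure on $\Z^d$ with cluster weight $2$ and edge parameter
$1-\e^{-\be}$. Attach independent fair signs to the sites. Give to each
finite cluster of $\xi$ the sign of its lexicographically first site, and
to infinite clusters the sign $+$. The resulting $\si$ has law $\mu$. Given
$\si$, the edges of $\om$ are not open and the others are open
independently with probability $1-\e^{-\be}$; see \cite[Ch.~4]{gr}.

For $\be>\be_c$ there is almost surely an infinite cluster, and the
following facts are known.
\begin{itemize}
\item[(F1)] $|\phi(A\,|\,A')-\phi(A)|\le C\e^{-cn}$ if $A$ depends on the
edges in $\La_n$, $A'$ depends on the edges not in $\La_{2n}$, and
$\phi(A')>0$.
\item[(F2)] The probability that the cluster of $0$ is finite and leaves
$\La_n$ is at most $C\e^{-cn}$.
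\item[(F3)] Let $U_L$ be the event that all the sites of $\La_{2L}$ joined
to the boundary of $\La_{3L}$ are joined to each other inside $\La_{3L}$.
Then $\phi(U_L)\to1$.
\end{itemize}
For $d\ge3$, (F1) is contained in \cite[Corollary 1.4]{dgr}. Properties
(F2) and (F3) follow from \cite[Theorem 5.104]{gr} and
\cite[Theorem 3.1]{pis}, since the slab threshold is $\be_c$ \cite{bod}.
For $d=2$ the dual model is subcritical, and its connection probabilities
decay exponentially, uniformly in the boundary conditions \cite{drt}. This
gives (F2) and (F3) by planar duality, and (F1) by \cite{al}.

For a finite set of edges $S$ let $a(S)=\mu(\om\cap S=\emptyset)$ and
$\mu_S=\mu(\,\cdot\,|\,\om\cap S=\emptyset)$. The construction shows that
\begin{equation}\label{open}
 \phi(S\text{ is open})=(1-\e^{-\be})^{|S|}\,a(S),
\end{equation}
and that $\mu_S$ is obtained by assigning signs in the same way to the
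clusters of $\phi(\,\cdot\,|\,S\text{ is open})$.

For a finite closed set $F$ let $p_F=\mu(\om\cap\bar F=F)$. This is the
probability that all the components of $F$ are present. Flipping the spins
in $I(F)$ replaces $\om$ by $\om\triangle F$. Hence the Gibbs property gives
\begin{equation}\label{erase}
 p_F=\e^{-\be|F|}a(\bar F),\qquad
 \mu(\om\setminus F\in\cdot\;|\;\om\cap\bar F=F)=\mu_{\bar F}(\om\in\cdot).
\end{equation}
By \reff{open} and the FKG inequality,
$a(S\cup T)\ge a(S)a(T\setminus S)\ge a(S)a(T)$. Also
$a(S\cup\{e\})\ge a(S)/2$ for every edge $e$, because given $\xi$ two sites
receive the same sign with probability at least $1/2$. Therefore, for
finite closed sets $F,F'$ and every $\be>0$,
\begin{align}
 p_{F\cup F'}&\ge p_F\,p_{F'}\quad\text{if }F\cap F'=\emptyset,\label{fkg}\\
 p_F&\le\e^{C|F\triangle F'|}\,p_{F'}.\label{energy}
\end{align}

\begin{lem}\label{couple}
Let $\be>\be_c$. For every finite nonempty $S$ there is a coupling of $\si$
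and $\si'$, with laws $\mu$ and $\mu_S$, such that for all $r\ge0$
\begin{equation}\label{dis}
 \sum_{x:\,\dist(x,S)\ge r}\P(\si_x\ne\si'_x)\le C|S|\e^{-cr}.
\end{equation}
Consequently, for every contour $\ga$ and all $r\ge0$,
\begin{equation}\label{cov}
 \sum_{\th:\,\dist(\ga,\th)\ge r}|c_{\ga\th}|\le C|\ga|\,p_\ga\,\e^{-cr}.
\end{equation}
\end{lem}

\begin{pf}
By the FKG inequality we can couple $\xi\le\xi'$ with laws $\phi$ and
$\phi(\,\cdot\,|\,S\text{ is open})$. By (F1),
$\P(\xi_e\ne\xi'_e)=\E\xi'_e-\E\xi_e\le C\e^{-c\,\dist(e,S)}$. Use the same
signs in both configurations, and let $m=\lfloor\dist(x,S)/(2d)\rfloor$. If
$\si_x\ne\si'_x$, the $\xi$-cluster of $x$ is finite and differs from its
$\xi'$-cluster. So either it is finite and leaves $x+\La_m$, or $\xi$ and
$\xi'$ differ on an edge meeting $x+\La_m$. With (F2) we get
$\P(\si_x\ne\si'_x)\le C\e^{-c\,\dist(x,S)}$, and \reff{dis} follows.

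Now take $S=\bar\ga$ and let $\eta'$ describe the contours of $\si'$. By
\reff{erase}, $c_{\ga\th}=p_\ga\E[\eta'(\th)-\eta(\th)]$ for every $\th$.
If $\eta'(\th)\ne\eta(\th)$, the spins differ at a site within distance $1$
of $\th$. In a given configuration at most $C$ contours come within
distance $1$ of a given site. Thus \reff{dis} implies \reff{cov}.
\end{pf}

The next lemma is an instance of the passage from weak mixing to ratio weak
mixing due to Alexander \cite{al}. In our case it has a short proof.

\begin{lem}\label{factor}
Let $\be>\be_c$. There is a constant $C_0$ such that
$p_{F\cup F'}\le2p_Fp_{F'}$ for all finite nonempty closed sets with
$\dist(F,F')\ge C_0\log(|F|+|F'|)$.
\end{lem}

\begin{pf}
Put $S=\bar F$, $T=\bar F'$ and $r=\lfloor\dist(S,T)/2\rfloor-1$. Let
$\mathcal F$ be generated by the spins at distance more than $r$ from
$S\cup T$. Let $f_S$, $f_T$, $f_{S\cup T}$ be the densities of $\mu_S$,
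$\mu_T$, $\mu_{S\cup T}$ with respect to $\mu$ on $\mathcal F$. The
$r$-neighborhoods of $S$ and $T$ are finite and at distance at least $2$,
so their spins are independent given $\mathcal F$. Hence
\[
 a(S\cup T)\,f_{S\cup T}=a(S)\,a(T)\,f_S\,f_T\qquad\mu\text{-a.s.}
\]
If $C_0$ is large, \reff{dis} shows that each of the three densities is at
distance less than $1/30$ from $1$ in $L^1(\mu)$. By Markov's inequality,
with positive probability they all lie in $[0.9,1.1]$. So
$a(S\cup T)\le2a(S)a(T)$, and we conclude by \reff{erase}.
\end{pf}

\section{Proof of Theorem \ref{main}}

We prove five lemmas and then deduce the theorem. Call two sites
\emph{linked} if they are corners of a common unit square. Paths and
connectedness for this relation are marked with a $*$. The \emph{sides} of
a contour are its interior and the complement of its interior. If a contour
$\ga$ is a component of $\om(\si)$, then in each unit square it contains
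all or none of the edges of $\om(\si)$. Therefore
\begin{equation}\label{side}
 \text{linked sites with equal spins lie on the same side of }\ga.
\end{equation}

It follows that, for a finite nonempty set $I$,
\begin{equation}\label{star}
 \partial I\text{ is a contour}\iff I\text{ and }\Z^d\setminus I
 \text{ are $*$-connected}.
\end{equation}
Indeed, if both sets are $*$-connected, \reff{side} applied to the
configuration with minus spins on $I$ shows that every component of
$\partial I$ has interior $I$. Conversely, every site of $I$ is joined
within $I$ to an endpoint of $\partial I$, and the endpoints in $I$ of
adjacent edges of $\partial I$ are equal or linked. The same holds for the
complement.

\begin{lem}\label{rate}
For every $\be>0$ the limit \reff{kappa} exists and equals
$-\limsup_n n^{-1}\log q_n$. Moreover $q_n\le\e^{-\ka n}$ for all $n$.
\end{lem}

\begin{pf}
We concatenate contours, as in \cite{ham}. Call the sum of the first two
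coordinates of a site its height. Let $I,J$ be the interiors of contours of
lengths $n,m$. Let $x$ be the first of the highest sites of $I$ and $y$ the
first of the lowest sites of $J$. Translate $J$ so that $y=x+e_1+e_2$.
Heights in $I$ and $J$ differ by at least $2$, so $\partial I$ and
$\partial J$ are disjoint. They contain the adjacent edges $\{x,x+e_1\}$
and $\{x+e_1,y\}$. Thus $\partial(I\cup J)$ is a contour of length $n+m$.

It determines $I$: if we cut $I\cup J$ at a height that it omits, the
boundary lengths of the two parts add up, so only one of the possible lower
parts has boundary length $n$. By \reff{fkg} and translation invariance,
$q_{n+m}\ge q_nq_m$. Let $\ka=\inf_n(-n^{-1}\log q_n)$, which lies in
$[0,\infty)$. The claims follow from $q_{kn}\ge q_n^k$ and
\[
 q_n^{\lceil N/n\rceil}\le\rho_N\le
 \min\Bigl\{1,\sum_{m\ge N}\e^{-\ka m}\Bigr\}.
\]
\end{pf}

\begin{lem}\label{finite}
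If $\ka>0$, then $\pi_L\to0$ and $\be>\be_c$. Moreover, almost surely all
components of $\om$ are finite, and infinite self-avoiding $*$-paths of
plus spins and of minus spins do not coexist.
\end{lem}

\begin{pf}
Suppose that $\om$ has an infinite component with positive probability. We
cut out a piece of it at surface cost, as in \cite{ads}. By translation
invariance, with probability at least $c$ there are at least $cL^d$ edges
of $\La_L$ in infinite components. Each of them is connected, by edges of
$\om$ in $\La_L$, to an edge of a unit square not contained in $\La_L$. The
event that $cL^d$ edges have this last property depends only on the spins
in $\La_L$.

Given these spins, with probability at least $\e^{-CL^{d-1}}$ the
configuration is a checkerboard on $\La_{L+2}\setminus\La_L$ and is $+$ on
$\La_{L+3}\setminus\La_{L+2}$. The edges within the checkerboard form a
connected subset of $\om$, which contains an edge of each of the squares
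just mentioned. Its component stays in $\La_{L+3}$. Hence
$|\La_{L+3}|\,\rho_{\lceil cL^d\rceil}\ge c\,\e^{-CL^{d-1}}$, which forces
$\ka=0$.

So all components are finite when $\ka>0$. Since $q_n\le\e^{-\ka n}$, we
get $\pi_L\to0$, and almost surely the number $n_x$ of present contours
with $x$ in their interior is finite for all $x$. Comparing nearest
neighbors, we see that $s=\si_x(-1)^{n_x}$ does not depend on $x$. It is
translation invariant, hence constant by the ergodicity of $\mu$. As $s$
changes sign with $\si$, the measure $\mu$ is not symmetric. This excludes
$\be\le\be_c$, where the Gibbs state is unique (see \cite{yang,adcs} for
$\be=\be_c$). Finally, by \reff{side} an infinite $*$-path of constant spin
avoids all interiors, so its spin is $s$.
\end{pf}

Write $F^z=F\triangle\partial\{z\}$ for the result of flipping the spin at
$z$.

\begin{lem}\label{join}
Let $\ga$ be a contour, $\th$ a finite nonempty closed set compatible with
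$\ga$, and $\ell=\dist(\ga,\th)$. At most $\ell+1$ flips turn $\ga\cup\th$
into a nonempty closed set with fewer components. The first flipped site is
within distance $2$ of $\ga$, and each later one is within distance $3$ of
the previous one.
\end{lem}

\begin{pf}
We start with a rule for flipping safely.
\begin{itemize}
\item[(R)] If $x$ is a corner of a unit square that has an edge in $\ga$,
and at most one edge at $x$ belongs to $\ga$, then $\ga^x$ is a contour.
\end{itemize}
To see this, let $P$ be the side containing $x$. The site $x$ is linked to
the other side. At least $2d-1$ nearest neighbors of $x$ are in $P$. They
form a $*$-connected set, to which every diagonal neighbor of $x$ is
linked. So $P\setminus\{x\}$ is $*$-connected, and \reff{star} applies.

Let $x_0,\dots,x_\ell$ be a shortest path from $v(\ga)$ to $v(\th)$. We
find a site $z$ within distance $2$ of $x_0$ with one of two properties:
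\begin{itemize}
\item[(A)] $(\ga\cup\th)^z$ is nonempty and has fewer components than
$\ga\cup\th$;
\item[(B)] $\ga^z$ is a contour, has no edge in common with $\th$, and
$\dist(\ga^z,\th)<\ell$.
\end{itemize}
This suffices. In case (B), if $\ga^z$ is not compatible with $\th$, then
(A) holds too. Otherwise we repeat the step with $\ga^z$. The new $x_0$ is
not in $v(\ga)$, so it is within distance $1$ of $z$.

\emph{Case 1: $\ell=0$.} By compatibility, $x_0$ carries exactly one edge
$e$ of $\ga$ and one edge $e'$ of $\th$, and they are collinear. Let
$\th_1$ be the component containing $e'$. Flipping $z=x_0$ replaces $e,e'$
by the other $2d-2$ edges at $x_0$. Every unit square containing $e$ or
$e'$ contains a new edge. If $d\ge3$ the new edges form a connected set,
which gives (A). If $d=2$, contours are connected even subgraphs of the
dual lattice and have no bridges. So $\ga\setminus\{e\}$ and
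$\th_1\setminus\{e'\}$ are connected. Each new edge is adjacent to both,
which again gives (A).

\emph{Case 2: $\ell\ge1$ and $\ga$ has one edge at $x_0$.} By (R), $z=x_0$
satisfies (B).

In the remaining cases $\ell\ge1$ and $\ga$ has at least two edges at
$x_0$. One of them is orthogonal to $\{x_0,x_1\}$.

\emph{Case 3: $\ell\ge2$.} By (R), $z=x_1$ satisfies (B).

\emph{Case 4: $\ell=1$ and $\th$ has one edge at $x_1$.} Let $\th_1$ be the
component of this edge and $z=x_1$. By (R), $\th_1^z$ is a contour. It
shares no edge with the other components, and it contains $\{x_0,x_1\}$,
which is adjacent to $\ga$. So (A) holds.

\emph{Case 5: $\ell=1$ and $\th$ has at least two edges at $x_1$.} Take
$x_1=0$. Let $U$ be the set of unit vectors that belong to $v(\ga)$, and
$W$ the set of unit vectors $w$ with $\{0,w\}\in\th$. These sets are
disjoint and $|W|\ge2$, so every $u\in U$ is orthogonal to some $w\in W$.
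Let $P$ be the side of $\ga$ containing $0$; it contains all unit vectors.
Say that $u\in U$ \emph{cuts off} a site $y\in P\setminus\{u\}$ if $y$ is
linked to $u$ but is not joined to $0$ by a $*$-path in $P\setminus\{u\}$.
If $u$ cuts off nothing, then $\ga^u$ is a contour by \reff{star}. It
shares no edge with $\th$ and contains $\{0,u\}$, which is adjacent to
$\{0,w\}$. So $z=u$ satisfies (A).

We claim that if $w\in W$ is orthogonal to $u\in U$, then $u$ can cut off
only the site $2u-w$. Since $\th$ is closed and $u\notin v(\th)$, the
square $0,u,u+w,w$ shows that $\{w,u+w\}\in\th$. Thus neither $0$ nor $u+w$
is in $v(\ga)$. These two sites and all their nearest neighbors lie in $P$,
and they remain $*$-connected after $u$ is removed. The sites linked to $u$
are
\[
 0,\quad t,\quad u+t,\quad u+t+t',\quad 2u,\quad 2u+t,
\]
where $t,t'$ are unit vectors orthogonal to $u$ and to each other. Here
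$u+t$ and $u+t+t'$ are linked to $t$, and $2u$ is linked to $u+w$. For
$t\ne-w$, the site $2u+t$ is equal or linked to $2u+w$. This proves the
claim.

Take $u=x_0$ and suppose that it does cut off $2u-w$. Then $u-w\notin P$,
so $-w\in U$. By the claim, $w$ is the only element of $W$ orthogonal to
$u$, so $-u\in W$. By the claim for the pair $-w,-u$, the site $-w$ can cut
off only $u-2w$. But $u-2w\notin P$, since otherwise
$2u-w,\ u-2w,\ -w,\ 0$ would be a $*$-path in $P\setminus\{u\}$. So $-w$
cuts off nothing, and $z=-w$ satisfies (A).
\end{pf}

Let $Z_k(n,R)$ be the sum of $p_F$ over the nonempty closed sets $F$ in
$\La_R$ that have at most $k$ components and at least $n$ edges.

\begin{lem}\label{many}
Let $\be>\be_c$. For each $k\ge1$ there is $C_k$ such that
$Z_k(n,R)\le R^{C_k}\e^{-\ka n}$ for all $R\ge2$ and all real $n$.
\end{lem}

\begin{pf}
There are at most $|\La_R|$ possible roots and $d|\La_R|$ possible lengths,
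so the case $k=1$ follows from Lemma \ref{rate}. We proceed by induction.
Write a set $F$ with exactly $k\ge2$ components as $\ga\cup\th$, where
$\ga$ is one of the components and $\th=F\setminus\ga$. Put
$\ell_0=C_0\log(d|\La_R|)$. By Lemma \ref{factor}, the sets with
$\dist(\ga,\th)\ge\ell_0$ contribute at most
\[
 2\sum_{m=1}^{d|\La_R|}Z_1(m,R)\,Z_{k-1}(n-m,R).
\]
To each of the other sets Lemma \ref{join} associates a set $F'$ in
$\La_{CR}$ with at most $k-1$ components and
$|F\triangle F'|\le2d(\ell_0+1)\le C\log R$. By \reff{energy},
$p_F\le R^Cp_{F'}$. The set $F$ is determined by $F'$ and the sequence of
flipped sites, and there are at most $|\La_{R+2}|\,C^{\ell_0+1}\le R^C$
such sequences. So these sets contribute at most
$R^C\,Z_{k-1}(n-C\log R,\,CR)$. By the induction hypothesis both
contributions have the required form.
\end{pf}

From now on $\vep=\e^{-\ka N}$. We write $f\lesssim g$, or $f=O^*(g)$, when
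$|f|\le CN^Cg$. At most $2n$ translates of a contour of length $n$ meet a
given site, and a contour meets its root. So for $\ka>0$ Lemma \ref{rate}
gives
\begin{equation}\label{lam}
 |V|\rho_N\le\la\lesssim|V|\vep,\qquad
 \sum_{\ga\in\G,\,|\ga|>3N}|\ga|\,p_\ga\lesssim|V|\vep^3 .
\end{equation}
The first inequality also holds when $\ka=0$.

\begin{lem}\label{stein}
If $\ka>0$, then $\DD\lesssim|V|\vep^2$ and
$|\DD-\Psi|\lesssim|V|\vep^3+|V|^2\vep^4$.
\end{lem}

\begin{pf}
By Lemma \ref{finite} we have $\be>\be_c$, so all the previous lemmas apply.

\emph{Truncation.} Let $r=KN$, with the constant $K$ so large that
$\e^{-cr}\le\vep^3$ in Lemma \ref{couple}. Call two contours, equal or not,
\emph{close} if their distance is at most $r$. Remove from $\G$ the
contours longer than $3N$, and keep only close pairs in \reff{psi}. By
\reff{cov}, \reff{lam} and $\E|Y(\ga)/p_\ga-1/2|\le3/2$, this changes $\DD$
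and $\Psi$ by $O^*(|V|\vep^3)$. We keep the same notation for the truncated
objects. Now $\G$ is finite, and $\sum'$ will denote a sum over ordered
close pairs in $\G$.

Let $\B_\ga$ be the set of contours of $\G$ close to $\ga$, and $\B_\ga^+$
the set of those within distance $2r+6N$ of $\ga$. No contour of
$\G\setminus\B_\ga^+$ is close to a member of $\B_\ga$. If $\ga$ meets
$x\in V$, all members of $\B^+_\ga$ lie in $x+\La_{CN}$. Define
$p_{\ga\th\th'}$ in the same way as $p_{\ga\th}$, with value zero unless
the three contours are distinct. Lemma \ref{many} with $k=1,2,3$ gives
\begin{equation}\label{mom}
\begin{aligned}
 \sum_{\th\in\B_\ga^+}p_\th&\lesssim\vep,&\qquad
 \sum_{\th,\th'\in\B_\ga^+}p_{\th\th'}&\lesssim\vep^2,\\
 {\sum}'\,(p_\ga p_\th+p_{\ga\th})&\lesssim|V|\vep^2,&\qquad
 \sum_{\ga\in\G}\ \sum_{\th,\th'\in\B_\ga^+}p_{\ga\th\th'}&\lesssim|V|\vep^3 .
\end{aligned}
\end{equation}
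In particular $\Delta:=\sum'|c_{\ga\th}|\lesssim|V|\vep^2$.

\emph{The Stein equation.} Let $f:\N^\G\to[0,1]$ and
$\nabla_\ga f(\zeta)=f(\zeta+\delta_\ga)-f(\zeta)$. Let $P_t$ be the
semigroup, and $\mathcal A$ the generator, of the process in which copies
of each $\ga$ are born at rate $p_\ga$ and each copy dies at rate one. Its
invariant law is that of $\Y$, and $\nabla_\ga P_t=\e^{-t}P_t\nabla_\ga$.
The function $h=-\int_0^\infty(P_tf-\E f(\Y))\,dt$ solves
$\mathcal Ah=f-\E f(\Y)$ and satisfies
\begin{equation}\label{hb}
 |\nabla_\ga h|\le1,\qquad|\nabla_\th\nabla_\ga h|\le1,\qquad
 \E\nabla_\th\nabla_\ga h(\Y)=-\tfrac12\,\E\nabla_\th\nabla_\ga f(\Y).
\end{equation}
Let $\X_\ga$ have the law of $\X-\delta_\ga$ given $\eta(\ga)=1$. Then
\begin{equation}\label{palm}
 \E f(\X)-\E f(\Y)=\E\mathcal Ah(\X)
 =\sum_{\ga\in\G}p_\ga\bigl[\E\nabla_\ga h(\X)-\E\nabla_\ga h(\X_\ga)\bigr].
\end{equation}

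Fix $\ga$ and put $g=\nabla_\ga h$. Let $\zeta'$ and $\zeta''$ be obtained
from $\zeta$ by deleting its points in $\B_\ga$ and in $\B_\ga^+$
respectively, and let $m(\zeta)$ be its number of points in $\B^+_\ga$.
Then
\begin{equation}\label{taylor}
 \Bigl|g(\zeta)-g(\zeta')-\sum_{\th\in\B_\ga}\zeta(\th)\nabla_\th g(\zeta'')
 \Bigr|\le2m(\zeta)(m(\zeta)-1).
\end{equation}
Indeed, the left side vanishes if $m\le1$ and is always at most $2+m$. We
apply this to $\X$ and to $\X_\ga$ in \reff{palm}. By \reff{lam} and
\reff{mom}, the remainders add up to $O^*(|V|\vep^3)$.

Condition on the presence of one or two contours of $\G$. By \reff{erase}
and \reff{dis}, the joint law of the contours close to neither of them
changes by $O^*(\vep^3)$ in total variation. Hence, for $\th\in\B_\ga$,
\begin{align*}
 \E g(\X_\ga')&=\E g(\X')+O^*(\vep^3),\\
 \E[\X(\th)\nabla_\th g(\X'')]&=p_\th\bigl(\E\nabla_\th g(\X'')
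 +O^*(\vep^3)\bigr),\\
 p_\ga\,\E[\X_\ga(\th)\nabla_\th g(\X_\ga'')]
 &=p_{\ga\th}\bigl(\E\nabla_\th g(\X'')+O^*(\vep^3)\bigr).
\end{align*}
So \reff{palm} becomes
\begin{equation}\label{first}
 \E f(\X)-\E f(\Y)=-{\sum}'c_{\ga\th}\,\E\nabla_\th\nabla_\ga h(\X'')
 +O^*(|V|\vep^3),
\end{equation}
where $\X''$ depends on $\ga$. Taking the supremum over $f$ gives
$\DD\lesssim|V|\vep^2$. It follows that the law of $\X''$ is within
$\E m(\X)+\DD\lesssim\vep+|V|\vep^2$ of the law of $\Y$. Put
$\mathcal R=|V|\vep^2(\vep+|V|\vep^2)$. From \reff{hb} and \reff{first} we
obtain, uniformly in $f$,
\begin{equation}\label{second}
 \E f(\X)-\E f(\Y)=\tfrac12{\sum}'c_{\ga\th}\,\E\nabla_\th\nabla_\ga f(\Y)
 +O^*(\mathcal R).
\end{equation}

\emph{The leading term.} We use the Poisson identity
\begin{equation}\label{mecke}
 \E[Y(\ga)f(\Y)]=p_\ga\,\E f(\Y+\delta_\ga).
\end{equation}
It shows that the main term of \reff{second} equals $\E[f(\Y)(T_2-T_1)]$,
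where
\[
 T_2=\frac12{\sum}'c_{\ga\th}
 \frac{Y(\ga)\,(Y(\th)-{\bf1}\{\th=\ga\})}{p_\ga p_\th},\qquad
 T_1={\sum}'c_{\ga\th}\Bigl(\frac{Y(\ga)}{p_\ga}-\frac12\Bigr).
\]
Since $\E(T_2-T_1)=0$, we get $\DD=\frac12\E|T_2-T_1|+O^*(\mathcal R)$.

Let $\bar T_2$ be defined as $T_2$ with $|c_{\ga\th}|$ in place of
$c_{\ga\th}$, so that $\E\bar T_2=\Delta/2$. Let $Q(\zeta)$ be the number
of unordered close pairs of points of $\zeta$, counted with multiplicity.
Then $T_2=0$ if $Q(\Y)=0$, and $|T_2|=\bar T_2$ if $Q(\Y)\le1$. Therefore
\[
 \bigl|\,|T_2-T_1|-\bar T_2-|T_1|\,\bigr|\le
 \bar T_2\,{\bf1}\{Q(\Y)\ge2\}+2|T_1|\,{\bf1}\{Q(\Y)\ge1\}.
\]
By \reff{mecke}, the expectation of the right side is at most
\[
 {\sum}'|c_{\ga\th}|\Bigl[\tfrac12\P\bigl(Q(\Y+\delta_\ga+\delta_\th)\ge2\bigr)
 +3\,\P\bigl(Q(\Y+\delta_\ga)\ge1\bigr)\Bigr].
\]
Both events require that $\Y$ have a close pair or a point in
$\B_\ga\cup\B_\th$. By \reff{mom} this has probability
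$O^*(|V|\vep^2+\vep)$. Thus
$\DD=\frac14\Delta+\frac12\E|T_1|+O^*(\mathcal R)$, as claimed.
\end{pf}

\begin{pf*}{Proof of Theorem \ref{main}.}
For $x\in V$, the numbers of points of $\Y$ rooted at $x$ are independent
Poisson variables of mean $\rho_N$. In $\X$ no two contours have the same
root. So
\[
 \DD\ge1-\bigl[\e^{-\rho_N}(1+\rho_N)\bigr]^{|V|}.
\]
Since $t-\log(1+t)\ge t^2/4$ on $[0,1]$, this is the lower bound in
\reff{two}. In particular $\DD\ge\frac15\min\{1,|V|\rho_N^2\}$. The upper
bound is trivial if $\ka=0$, and is given by Lemma \ref{stein} if $\ka>0$.

If $\ka=0$, both $\DD$ and $\min\{1,\la\}$ lie between
$\rho_N^2/5=\e^{o(N)}$ and $1$, which proves \reff{sharp}. If $\ka>0$, then
$\la=|V|\e^{-\ka N+o(N)}$ by \reff{lam}, and \reff{sharp} follows from
\reff{two}.

Under the assumption of (b), $|V|\vep^2\le\e^{-(\ka-\ka')N+o(N)}$, and so
$\DD\ge|V|\vep^2\e^{o(N)}$. By Lemma \ref{stein},
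$|\DD-\Psi|/\DD\le\e^{o(N)}(\vep+|V|\vep^2)$, which tends to zero uniformly
in $V$.
\end{pf*}

\section{Proof of Theorem \ref{range}}

\begin{pf*}{Proof of (a).}
Necessity is in Lemma \ref{finite}. Assume $\be>\be_c$ and
$\liminf\pi_L=0$. A spin is not a local function of $\xi$ and the signs, so
we first replace a crossing by a local event. Define $\si^+$ and $\si^-$ on
$\La_{2L}$ by giving the value $+$, respectively $-$, to the sites joined
in $\xi$ to the boundary of $\La_{3L}$, and the value of $\si$ to the other
sites. Let $H_L$ be the event that $U_L$ fails or that one of $\si^+,\si^-$
has a crossing. It depends only on the edges and signs in $\La_{3L}$.

On $U_L$, the restriction of $\si$ to $\La_{2L}$ is $\si^+$ or $\si^-$. So
a crossing of $\si$ implies $H_L$. If in addition $\La_{2L}$ meets an
infinite cluster, the restriction is $\si^+$. Moreover $\si^-$ has the law
of $-\si^+$. By (F3), $\P(H_L)\le2\pi_L+o(1)$.

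Let $\delta>0$. By (F1) and the independence of the signs, we can now fix
$L$ with the following property. Any $k$ translates of $H_L$, for which the
corresponding translates of $\La_{6L}$ are disjoint, occur together with
probability at most $\delta^k$.

Partition $\Z^d$ into the blocks $(2L+1)z+\La_L$, and call a block bad if
its translate of $H_L$ occurs. Suppose that a contour of length at least
$n>d|\La_{2L}|$ is present and rooted at $0$. Every block that it meets is
bad. So there is a connected set of $k=\lceil n/(2d|\La_L|)\rceil$ bad
blocks containing the block of the origin. There are at most $C^k$ such
sets, with $C$ independent of $L$. Each contains at least $7^{-d}k$ blocks
whose indices $z$ are congruent modulo $7$. Hence
$\rho_n\le(C\delta^{7^{-d}})^k$, and a small $\delta$ gives $\ka>0$.
\end{pf*}

\begin{pf*}{Proof of (b).}
No edge of $\om$ is open. In the plane a crossing therefore gives a path of
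the dual configuration across the annulus. For $\be>\be_c$ the dual model
is subcritical, so $\pi_L\to0$ by \cite{drt}. Now apply (a).
\end{pf*}

\begin{pf*}{Proof of (c).}
Given the spins on odd sites, those on even sites are independent, and each
takes a prescribed value with probability at most $(1+\e^{-2d\be})^{-1}$. A
contour $\ga$ has at least $|\ga|/(2d)$ even endpoints. By \reff{erase},
\[
 p_\ga\le\e^{-\be|\ga|}a(\ga)\le
 \e^{-\be|\ga|}\,(1+\e^{-2d\be})^{-|\ga|/(2d)} .
\]
There are at most $\e^{\be_Pn+o(n)}$ contours of length $n$ rooted at $0$.
The claim follows from Lemma \ref{rate}.
\end{pf*}

\begin{pf*}{Proof of (d).}
For $\be>\be_c$ the infinite cluster of $\xi$ contains an infinite path of
plus spins. By Lemma \ref{finite}, it suffices to show that for $\be$
slightly above $\be_c$ there is an infinite $*$-path of minus spins with
positive probability.

The infrared bound \cite{fss} gives $d\be_c\le G_d$. Here
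$G_d=\int_0^\infty\e^{-t}I_0(t/d)^d\,dt$ is the Green function of the
simple random walk at the origin, and $I_0$ is the modified Bessel
function. Since $\log I_0$ is convex and vanishes at $0$, $G_d$ decreases
with $d$. Moreover $G_5=1.1563\ldots$ and $G_6=1.1169\ldots$
\cite[Sec.~5.9]{fin}. So we may assume $d\be\le1.157$ if $d=5$, and
$d\be\le1.12$ if $d\ge6$.

Condition on the spins of all even sites other than an even site $x$, and
sum over the spins of the $2d$ neighbors of $x$. By the convexity of
$\log\cosh$, the odds of $\si_x=-1$ against $\si_x=1$ are at least
\[
 \Bigl(\frac{\cosh((d-1)\be)}{\cosh(d\be)}\Bigr)^{2d}
 \ge\exp\bigl(-2d\be\tanh(d\be)\bigr).
\]
The left side exceeds $0.165$ if $d=5$, and the right side exceeds $0.163$
if $d\ge6$. Hence the even sites with spin $-1$ dominate a Bernoulli field
of density $\alpha$, where $\alpha/(1-\alpha)=0.163$.

We apply Kesten's second moment argument \cite{cd}. Consider the walk from
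$0$ whose steps are uniform on the twelve vectors $e_i\pm e_j$,
$i\in\{1,2,3\}$, $j\in\{4,5\}$. Its trajectory is a self-avoiding $*$-path
of even sites. Two independent copies can meet only at equal times. The
number $J$ of their meetings at positive times is geometric, with mean
\[
 M=\sum_{n\ge1}t_n\,16^{-n}\binom{2n}n^2,\qquad
 t_n=9^{-n}\sum_{i+j+k=n}\Bigl(\frac{n!}{i!\,j!\,k!}\Bigr)^2 .
\]
The fraction of $n$-step trajectories whose sites other than $0$ are all
occupied, divided by $\alpha^n$, has mean one and second moment at most
$\E\alpha^{-J}$. This is finite if $M/(1+M)<\alpha$, that is, if $M<0.163$.
In that case an infinite occupied path exists with positive probability.

To bound $M$ we use the classical recurrence (see \cite{bnsw})
\[
 9(n+1)^2t_{n+1}=(10n^2+10n+3)\,t_n-n^2t_{n-1},\qquad t_0=1,\quad t_1=\tfrac13.
\]
It implies that $(2n+1)t_n$ is nonincreasing. Indeed, if
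$(2n+1)t_n\le(2n-1)t_{n-1}$, then $n^2t_{n-1}\ge(n^2+n)t_n$, and so
\[
 \frac{t_{n+1}}{t_n}\le\frac{3n^2+3n+1}{3(n+1)^2}\le\frac{2n+1}{2n+3}.
\]
The values of $9^nt_n$ for $n=1,\dots,4$ are $3,15,93,639$. So the first
four terms of $M$ add up to less than $0.1292$, and $t_n\le0.44/n$ for
$n\ge5$. As $16^{-n}\binom{2n}n^2\le1/(\pi n)$,
\[
 M\le0.1292+\frac{0.44}\pi\sum_{n\ge5}\frac1{n^2}
 \le0.1292+\frac{0.44}{\pi}\cdot\frac29<0.161 .
\]
\end{pf*}

\begin{thebibliography}{99}

\bibitem{abl} M. Aizenman, J. Bricmont, J.L. Lebowitz, Percolation of the
minority spins in high-dimensional Ising models, J. Stat. Phys. 49 (1987)
859--865.

\bibitem{ads} M. Aizenman, F. Delyon, B. Souillard, Lower bounds on the
cluster size distribution, J. Stat. Phys. 23 (1980) 267--280.

\bibitem{adcs} M. Aizenman, H. Duminil-Copin, V. Sidoravicius, Random
currents and continuity of Ising model's spontaneous magnetization, Commun.
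Math. Phys. 334 (2015) 719--742.

\bibitem{al} K.S. Alexander, On weak mixing in lattice models, Probab.
Theory Related Fields 110 (1998) 441--471.

\bibitem{bar} A.D. Barbour, Asymptotic expansions in the Poisson limit
theorem, Ann. Probab. 15 (1987) 748--766.

\bibitem{bb} A.D. Barbour, T.C. Brown, Stein's method and point process
approximation, Stochastic Process. Appl. 43 (1992) 9--31.

\bibitem{bod} T. Bodineau, Slab percolation for the Ising model, Probab.
Theory Related Fields 132 (2005) 83--118.

\bibitem{bnsw} J.M. Borwein, D. Nuyens, A. Straub, J. Wan, Some arithmetic
properties of short random walk integrals, Ramanujan J. 26 (2011) 109--132.

\bibitem{coup} D. Coupier, Two sufficient conditions for Poisson
approximations in the ferromagnetic Ising model, Ann. Appl. Probab. 18
(2008) 1326--1350.

\bibitem{cou} O. Couronn\'e, Poisson approximation for large clusters in
the supercritical FK model, arXiv:0705.3781.

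\bibitem{cd} J.T. Cox, R. Durrett, Oriented percolation in dimensions
$d\ge4$: bounds and asymptotic formulas, Math. Proc. Cambridge Philos. Soc.
93 (1983) 151--162.

\bibitem{dgr} H. Duminil-Copin, S. Goswami, A. Raoufi, Exponential decay of
truncated correlations for the Ising model in any dimension for all but the
critical temperature, Commun. Math. Phys. 374 (2020) 891--921.

\bibitem{drt} H. Duminil-Copin, A. Raoufi, V. Tassion, Sharp phase
transition for random-cluster and Potts models via decision trees, Ann. of
Math. 189 (2019) 75--99.

\bibitem{ffg} R. Fern\'andez, P.A. Ferrari, N.L. Garcia, Loss network
representation of Peierls contours, Ann. Probab. 29 (2001) 902--937.

\bibitem{fp} P.A. Ferrari, P. Picco, Poisson approximation for
large-contours in low-temperature Ising models, Physica A 279 (2000)
303--311.

\bibitem{fin} S.R. Finch, Mathematical Constants, Cambridge University
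Press, 2003.

\bibitem{fss} J. Fr\"ohlich, B. Simon, T. Spencer, Infrared bounds, phase
transitions and continuous symmetry breaking, Commun. Math. Phys. 50 (1976)
79--95.

\bibitem{gr} G. Grimmett, The Random-Cluster Model, Springer, 2006.

\bibitem{ham} J.M. Hammersley, The number of polygons on a lattice, Proc.
Cambridge Philos. Soc. 57 (1961) 516--523.

\bibitem{hr} R. van der Hofstad, F. Redig, Maximal clusters in non-critical
percolation and related models, J. Stat. Phys. 122 (2006) 671--703.

\bibitem{jl} J. Jiang, S. Lang, Coexistence of infinite clusters for
percolation and Ising model on $\Z^d$, arXiv:2609.29806.

\bibitem{pis} A. Pisztora, Surface order large deviations for Ising, Potts
and percolation models, Probab. Theory Related Fields 104 (1996) 427--466.

\bibitem{yang} C.N. Yang, The spontaneous magnetization of a
two-dimensional Ising model, Phys. Rev. 85 (1952) 808--816.

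\end{thebibliography}

\end{document}
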